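# A direct proof of the correspondence between quasilinear problems with source terms of order 0 and 1

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the correlation theorem of Abdel Hamid and Bidaut-Véron, which links $-\Delta_pu=\beta(u)|\nabla u|^p+\lambda f+\alpha$ to $-\Delta_pv=\lambda f(1+g(v))^{p-1}+\mu$. The proof works from the definition of a renormalized solution. It uses no stability, structure or uniqueness theorem for measure data, and no potential estimate. One clause of the original statement needs an extra hypothesis; we give a counterexample and prove the corrected clause. We also prove their theorem on the existence threshold $\lambda^*$ without a bootstrap.

## 1. Statements

Let $\Omega\subset\mathbb R^N$ be a smooth bounded domain, $1<p\le N$, $\lambda>0$ and $0\le f\in L^1(\Omega)$. Let $\beta\ge0$ be continuous on $[0,L)$, where $0<L\le\infty$. Put
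$$\gamma(t)=\int_0^t\beta,\qquad \Psi(t)=\int_0^te^{\gamma/(p-1)},\qquad \Lambda=\Psi(L),\qquad H=\Psi^{-1},\qquad (1+g\circ\Psi)^{p-1}=e^\gamma .$$
Values at $L$ and $\Lambda$ are limits. Every nondecreasing $g\in C^1([0,\Lambda))$ with $g(0)=0$ arises in this way, from $H(\tau)=\int_0^\tau(1+g)^{-1}$ and $\beta=(p-1)g'\circ H^{-1}$. Set
$$\kappa=e^{-\gamma(L)}=(1+g(\Lambda))^{1-p}.$$
Then $\kappa>0$ if and only if $\beta\in L^1(0,L)$, if and only if $g$ is bounded. Also
$$L\le\Lambda,\qquad\text{and}\qquad L<\infty=\Lambda\ \Longrightarrow\ \kappa=0.\tag{1}$$
The two problems, both with zero boundary values, are
$$-\Delta_pu=\beta(u)|\nabla u|^p+\lambda f+\alpha,\qquad 0\le u<L\ \text{a.e.},\tag{U}$$
$$-\Delta_pv=\lambda f(1+g(v))^{p-1}+\mu,\qquad 0\le v<\Lambda\ \text{a.e.}\tag{V}$$

We use Definitions 2.1(i) and 2.7(ii) of [AB]. Let $U\ge0$ be finite a.e., with $T_kU=\min(U,k)\in W_0^{1,p}(\Omega)$ for all $k>0$. Define $\nabla U$ by $\nabla T_kU=1_{\{U<k\}}\nabla U$, and write $A_U=|\nabla U|^{p-2}\nabla U$. Let $X=\bigcup_{s>N}W^{1,s}(\Omega)\subset C(\overline\Omega)$. Let $\mathcal M_s^+$ be the set of finite nonnegative measures on $\Omega$ that are *singular*, that is, concentrated on a set of zero $p$-capacity.

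For $F\in L^1$ and $\sigma\in\mathcal M_s^+$, the function $U$ is a **renormalized solution** of $-\Delta_pU=F+\sigma$ if $A_U\in L^\tau$ for $1\le\tau<N/(N-1)$ and
$$\int A_U\cdot\nabla(h(U)\varphi)=\int Fh(U)\varphi+h(\infty)\int\varphi\,d\sigma\tag{2}$$
whenever $h$ is Lipschitz and eventually constant, $\varphi\in X$, and $h(U)\varphi\in W_0^{1,p}$.

For any finite measure $\sigma$, it is a **reachable solution** if $A_U\in L^1$, the equation holds in $\mathcal D'(\Omega)$, and $\int|\nabla T_kU|^p\le M(k+1)$ for some $M$ and all $k$.

**Theorem A.**

(i) *Let $v$ be a renormalized solution of* (V) *with $\mu\in\mathcal M_s^+$. Then $u=H(v)$ is a renormalized solution of* (U) *with $\alpha=\kappa\mu$. If $\Lambda<\infty$, then $\mu=0$.*

(ii) *Let $u$ be a renormalized solution of* (U) *with $\alpha\in\mathcal M_s^+$. Then $v=\Psi(u)$ is a reachable solution of* (V) *for a finite measure $\mu\ge0$, and $\alpha=\kappa\mu$. For $h$ Lipschitz and eventually constant, and $\varphi\in C_c^\infty(\Omega)$,*
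$$\int A_v\cdot\nabla(h(v)\varphi)=\lambda\int f(1+g(v))^{p-1}h(v)\varphi+h(\Lambda)\int\varphi\,d\mu.\tag{3}$$
*Moreover:*

- (a) *If $\kappa>0$, then $\mu=e^{\gamma(L)}\alpha$ and $v$ is a renormalized solution.*
- (b) *If $\Lambda=\infty$, then $\mu$ is singular.*
- (c) *If $\Lambda<\infty$, then $\mu$ vanishes on sets of zero capacity and is concentrated on $\{u=L\}$, where $u$ is taken quasicontinuous. In particular $\mu=0$ if $\operatorname{cap}_p\{u=L\}=0$.*

*In both parts, $L<\infty$ implies $\alpha=0$ and $u\in W_0^{1,p}\cap L^\infty$, and $\Lambda<\infty$ implies $v\in W_0^{1,p}\cap L^\infty$.*

This is the main theorem of [AB], their Theorem 1.1, with two differences.

First, (b) holds here for every $p$. In [AB] it is proved when $p=2$, $p=N$ or $\kappa>0$.

Second, [AB] asserts in (ii) that $\mu=0$ whenever $\Lambda<\infty$. We obtain this if $g$ is bounded, or if $\operatorname{cap}_p\{u=L\}=0$, which [AB, Remark 3.3(ii)] takes to be automatic. **Without such a condition the assertion is false**, as Section 4 shows. The same example explains why (3) has $h(\Lambda)$ in place of $h(\infty)$, and why (b) requires $\Lambda=\infty$ even for $p=2$. Outside this one situation, Theorem A contains every assertion of the original.

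We also prove [AB, Theorem 1.3], the principal application of the correspondence.

**Theorem B.** *Let $\mu=0$ and $0\not\equiv f\in L^r(\Omega)$ with $r>N/p$. Assume that $g$ is convex near $\Lambda$, or that $L=\infty$. Then there is $\lambda^*\in(0,\infty]$ such that:*

- *for $\lambda<\lambda^*$, problem* (V) *has a minimal renormalized solution $\underline v_\lambda$, and $\|\underline v_\lambda\|_\infty<\Lambda$;*
- *for $\lambda>\lambda^*$, it has no renormalized solution.*

*If $g$ is convex near $\Lambda$, then $\lambda^*=\infty$ exactly in the degenerate case where $\Lambda=\infty$ and $g$ is bounded.*

## 2. Earlier proofs and what is new

Abdellaoui, Dall'Aglio and Peral [AAP] obtained the correspondence for $p=2$, $L=\infty$ and $\liminf_{t\to\infty}\beta(t)>0$. Tuhola-Kujanpää [TK] gave a potential-theoretic proof for $-\Delta u=|\nabla u|^2$.

The only proof of the general theorem that I know is that of [AB]. It writes the equations for the truncations, with measures on the level sets. It then applies the stability and compactness theorems of Dal Maso, Murat, Orsina and Prignet [DMOP], the structure theorem of Dal Maso and Malusa [DM], and uniqueness theorems for $p=2$ and $p=N$.

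Kilpeläinen, Kuusi and Tuhola-Kujanpää [KKT] later used nonlinear potential theory to prove that $p$-superharmonic functions are locally renormalized solutions, and applied this to Riccati equations. Statement (b) for all $p$ can be deduced from their theorem, so only its proof is claimed as new. The recent extension of [KKT] in [CKLZ] also rests on potential theory, including balayage and an auxiliary comparison problem.

The present proof uses none of these results. It makes three simplifications.

1. We test only with functions $h$ that vanish near the top of the range. No measure appears, and the two problems are equivalent by the product rule. One conserved quantity then gives all the estimates and recovers the measure.
2. The singularity of $\mu$ follows from mollifying one test function.
3. In Theorem B, one interpolation inequality replaces the bootstrap of [AB]. It also shows that convexity is unnecessary when $L=\infty$.

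Exponential test functions are classical. Viewing the singular measure as energy concentrated at high levels is an idea from [DMOP]. The gradient estimate in Lemma 1 is the computation of [B+]. The concave substitution in Section 5 is adapted from [BCMR].

Besides basic Sobolev space theory, Theorem A needs two textbook facts, and only for (b) and (c).

**(Q)** Each function in $W_0^{1,p}$ has a quasicontinuous representative, unique quasi-everywhere (q.e.). For these representatives, a norm-convergent sequence has a subsequence converging q.e. [HKM, Chapter 4].

**(H)** (Weak Harnack inequality; [T], [HKM, Chapter 3].) Let $0\le w\in W^{1,p}\cap L^\infty$ satisfy $-\Delta_pw\ge0$ in a ball $B_{4\varepsilon}$. If $0<q<N(p-1)/(N-p)$, with no upper restriction when $p=N$, then
$$\frac1{|B_\varepsilon|}\int_{B_\varepsilon}w^q\le C(N,p,q)\,\big(\operatorname*{ess\,inf}_{B_\varepsilon}w\big)^q .$$

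## 3. Proof of Theorem A

### Solutions below a level

Let $0<\ell\le\infty$. Consider measurable $U,F\ge0$ such that $U<\ell$ a.e. and
$$T_kU\in W_0^{1,p},\qquad F1_{\{U\le k\}}\in L^1\qquad(0<k<\ell).$$
Let $h$ be Lipschitz on $[0,\ell)$ and equal to a constant $h(\ell)$ near $\ell$, and let $\varphi\in X$. Call $(h,\varphi)$ *admissible* if $h(0)\varphi\in W_0^{1,p}$. This is equivalent to $h(U)\varphi\in W_0^{1,p}$, because $h(U)-h(0)\in W_0^{1,p}\cap L^\infty$. Put
$$R_U(h,\varphi)=\int\big[A_U\cdot\nabla(h(U)\varphi)-Fh(U)\varphi\big].$$
The integral converges if $h(\ell)=0$. We say that $U$ **solves $-\Delta_pU=F$ below $\ell$** if $R_U(h,\varphi)=0$ for all admissible pairs with $h(\ell)=0$.

A *step* is a nondecreasing Lipschitz function $\chi$ with $\chi(0)=0$ and $\chi=1$ near $\ell$. A sequence of steps *escapes* if $\chi_n=0$ on $[0,t_n]$ with $t_n\to\ell$.

**Lemma 1.** *Let $U$ solve $-\Delta_pU=F$ below $\ell$. Then $F\in L^1$ and $A_U\in L^\tau$ for $\tau<N/(N-1)$. There is $M$ such that $T_kU\in W_0^{1,p}$ and $\int|\nabla T_kU|^p\le Mk$ for all $k>0$. There is a finite measure $\sigma_U\ge0$ on $\overline\Omega$ such that*
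$$R_U(h,\varphi)=h(\ell)\int\varphi\,d\sigma_U\tag{4}$$
*for all admissible pairs. If $\ell<\infty$, then $h$ need not be constant near $\ell$ in* (4). *For every escaping sequence of steps,*
$$A_U\cdot\nabla\chi_n(U)\,dx\ \overset{*}{\rightharpoonup}\ \sigma_U\quad\text{on }\overline\Omega.\tag{5}$$

*Proof.* For two steps $\chi,\tilde\chi$ we have $R_U(\chi-\tilde\chi,1)=0$. This says that the finite number
$$M=\int\chi'(U)|\nabla U|^p+\int F\,(1-\chi(U))\tag{6}$$
does not depend on the step $\chi$. Both terms are nonnegative. Escaping steps give $\int F\le M$, by Fatou's lemma. The step $T_k/k$ gives $\int|\nabla T_kU|^p\le Mk$ for $k<\ell$. If $\ell<\infty$, letting $k\uparrow\ell$ shows that $U\in W_0^{1,p}$ and that the bound holds for all $k$.

Let $1\le m<p^*$, where $p^*=Np/(N-p)\in(p,\infty]$. Sobolev's inequality for $T_kU$ gives $|\{U\ge k\}|\le Ck^{-m/p'}$. Choosing $k=t^{pp'/(m+p')}$, we get
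$$|\{|\nabla U|>t\}|\le Ck^{-m/p'}+Mkt^{-p}=C't^{-pm/(m+p')}.$$
As $m\uparrow p^*$, the exponent $pm/(m+p')$ tends to $N(p-1)/(N-1)$. So $A_U\in L^\tau$ for $\tau<N/(N-1)$. In particular $A_U\cdot\nabla\varphi\in L^1$ for $\varphi\in X$, and $R_U$ is defined on all admissible pairs.

Since $R_U(\chi-\tilde\chi,\varphi)=0$, the number $R_U(\chi,\varphi)$ is also independent of the step. For an escaping sequence, therefore,
$$R_U(\chi,\varphi)=\int\varphi\,A_U\cdot\nabla\chi_n(U)+\int\chi_n(U)\,(A_U\cdot\nabla\varphi-F\varphi).$$
The last integral tends to $0$ by dominated convergence. The measures on the left of (5) are nonnegative, with mass at most $M$ by (6), and $X$ is dense in $C(\overline\Omega)$. Hence they converge to a measure $\sigma_U$, characterized by $\int\varphi\,d\sigma_U=R_U(\chi,\varphi)$.

Identity (4) now follows from $R_U(h-h(\ell)\chi,\varphi)=0$. If $\ell<\infty$ and $h$ is merely Lipschitz, apply (4) to $h\circ T_k$ and let $k\uparrow\ell$. Dominated convergence applies because $U\in W_0^{1,p}$ and $U<\ell$ a.e. ∎

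We record two consequences.

**Criterion.** *Let $0\le U<\ell$ a.e., $F\ge0$ and $\sigma\in\mathcal M_s^+$. Then $U$ is a renormalized solution of $-\Delta_pU=F+\sigma$ if and only if it solves $-\Delta_pU=F$ below $\ell$, $\sigma_U=\sigma$, and $\sigma=0$ in case $\ell<\infty$.*

Lemma 1 gives the "if" part. For the converse, extend each $h$ by the constant $h(\ell)$ and use (2). This shows that $U$ solves the equation below $\ell$ and that $\sigma_U=\sigma$. If $\ell<\infty$, take in (2) $\varphi=1$ and $h=0$ on $[0,\ell]$ with $h(\infty)=1$. This gives $\sigma(\Omega)=0$.

**A Kato-type inequality.** *In Lemma 1, let $h:[0,\ell)\to[0,\infty)$ be nonincreasing and right-continuous. Then*
$$-\operatorname{div}(h(U)A_U)\ge h(U)F\quad\text{in }\mathcal D'(\Omega).\tag{7}$$
*In particular, $-\Delta_pT_kU\ge F1_{\{U<k\}}$ for $k<\ell$.*

If $h$ is Lipschitz and vanishes near $\ell$, this follows from $R_U(h,\varphi)=0$ and $h'\le0$. A general $h$ is the bounded pointwise limit of such functions, namely $n\int_t^{t+1/n}h1_{[0,k_n)}$ with $k_n\uparrow\ell$. Since $A_U,F\in L^1$, the inequality passes to the limit.

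### The change of unknown

**Lemma 2.** *Let $0\le u<L$ a.e. and $v=\Psi(u)$. Then $u$ solves $-\Delta_pu=\beta(u)|\nabla u|^p+\lambda f$ below $L$ if and only if $v$ solves $-\Delta_pv=\lambda f(1+g(v))^{p-1}$ below $\Lambda$. In that case $\sigma_u=\kappa\sigma_v$.*

*Proof.* For $k<L$, the map $\Psi$ is bi-Lipschitz on $[0,k]$, and $T_{\Psi(k)}v=\Psi(T_ku)$. So the conditions on the truncations are equivalent. When they hold, both right-hand sides are integrable on $\{u\le k\}$, and $A_v=e^{\gamma(u)}A_u$.

Let $\zeta=h(v)\varphi$, with $h$ vanishing near $\Lambda$. By the product rule,
$$A_u\cdot\nabla(e^{\gamma(u)}\zeta)-\big(\beta(u)|\nabla u|^p+\lambda f\big)e^{\gamma(u)}\zeta=A_v\cdot\nabla\zeta-\lambda f(1+g(v))^{p-1}\zeta .$$
Thus $R_u(\tilde h,\varphi)=R_v(h,\varphi)$, where $\tilde h=e^\gamma\,(h\circ\Psi)$. The map $h\mapsto\tilde h$ is a bijection from the Lipschitz functions vanishing near $\Lambda$ onto those vanishing near $L$, and $\tilde h(0)=h(0)$. This proves the equivalence.

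If $\chi_n$ are escaping steps for $v$, then $\chi_n\circ\Psi$ are escaping steps for $u$, and
$$A_u\cdot\nabla\big[(\chi_n\circ\Psi)(u)\big]=e^{-\gamma(u)}A_v\cdot\nabla\chi_n(v).$$
Both sides vanish outside $\{v\ge t_n\}$, and on these sets $e^{-\gamma(u)}\to\kappa$ uniformly. So (5) gives $\sigma_u=\kappa\sigma_v$. ∎

### Where the measure is concentrated

Using (Q), represent $U$ by the supremum of quasicontinuous Borel representatives of $T_{k_n}U$, where $k_n\uparrow\ell$.

**Lemma 3.** *Let $U$ solve $-\Delta_pU=F$ below $\ell$, and let $\sigma$ be the restriction of $\sigma_U$ to $\Omega$. Then $\sigma$ is concentrated on the union of $\{U=\ell\}$ and a set of zero capacity.*

*Proof.* Fix $0<k<\ell$ and $0\le\varphi\in C_c^\infty(\Omega)$. Put
$$z=(k-U)^+\varphi,\qquad S=\{U<k\}\cap\operatorname{supp}\varphi.$$
Then $z\in W_0^{1,p}\cap L^\infty$, and $\nabla z=0$ a.e. outside $S$. Let $\rho_\varepsilon$ be a standard even mollifier, with $4\varepsilon<\operatorname{dist}(\operatorname{supp}\varphi,\partial\Omega)$. Identity (4), with $h=1$ and the test function $z_\varepsilon=\rho_\varepsilon*z\ge0$, reads
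$$\int z_\varepsilon\,d\sigma=\int_S(\rho_\varepsilon*A_U)\cdot\nabla z-\int Fz_\varepsilon .\tag{8}$$

We claim that **$\rho_\varepsilon*A_U$ is bounded in $L^{p'}(S)$.** If $\ell<\infty$, this holds because $A_U\in L^{p'}(\Omega)$. Let $\ell=\infty$, and put
$$a=\frac N{N-1},\qquad q=a(p-1),\qquad D=\frac{|\nabla U|^p}{(1+U)^a}.$$
Summing over the sets $\{2^j\le1+U<2^{j+1}\}$ gives $\int D\le\sum_{j\ge0}2^{-ja}M2^{j+1}<\infty$.

By (7), each $1+T_jU$ is a supersolution. For a.e. $x\in S$, its essential infimum on $B_\varepsilon(x)$ is at most $1+k$. Since $p>1$, the exponent $q$ is allowed in (H). Applying (H) and letting $j\to\infty$, we get
$$\rho_\varepsilon*(1+U)^q\le C(1+k)^q\quad\text{a.e. on }S.$$
As $|A_U|=D^{1/p'}(1+U)^{q/p}$, Hölder's inequality gives
$$|\rho_\varepsilon*A_U|\le(\rho_\varepsilon*D)^{1/p'}\big(\rho_\varepsilon*(1+U)^q\big)^{1/p}\le C_k\,(\rho_\varepsilon*D)^{1/p'}\quad\text{a.e. on }S.$$
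This proves the claim.

Since also $\rho_\varepsilon*A_U\to A_U$ in $L^1(S)$, the convergence holds weakly in $L^{p'}(S)$. So the right side of (8) tends to $R_U((k-\cdot)^+,\varphi)=0$. By (Q), a subsequence of $z_\varepsilon$ converges to $z$ outside a Borel set $E$ of zero capacity. Fatou's lemma gives
$$\int_{\Omega\setminus E}(k-U)^+\varphi\,d\sigma=0.$$
Countably many choices of $k$ and $\varphi$ finish the proof. ∎

### Conclusion

*Part (i).* By the Criterion, $v$ solves its equation below $\Lambda$, with $\sigma_v=\mu$, and $\mu=0$ if $\Lambda<\infty$. By Lemma 2, $u$ solves its equation below $L$, with $\sigma_u=\kappa\mu\in\mathcal M_s^+$. If $L<\infty$, then $\kappa\mu=0$ by (1). The Criterion shows that $u$ is a renormalized solution.

*Part (ii).* By the Criterion and Lemma 2, $v$ solves its equation below $\Lambda$, with $\kappa\sigma_v=\alpha$, and $\alpha=0$ if $L<\infty$. Let $\mu$ be the restriction of $\sigma_v$ to $\Omega$. Then (4) gives (3). The case $h=1$, together with the bounds of Lemma 1, says that $v$ is reachable.

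(a) If $\kappa>0$, then $\sigma_v=\alpha/\kappa\in\mathcal M_s^+$. This measure is zero if $\Lambda<\infty$, because then $L<\infty$. So the Criterion applies to $v$.

(b) If $\Lambda=\infty$, then $\|\nabla(T_kv/k)\|_p^p\le Mk^{1-p}\to0$, while $T_kv/k=1$ on $\{v=\infty\}$. By (Q) this set has zero capacity. By Lemma 3, $\mu$ is singular.

(c) If $\Lambda<\infty$, let $K\subset\Omega$ be compact and $1_K\le\varphi\in C_c^\infty(\Omega)$. The equation gives $\mu(K)\le\|A_v\|_{p'}\|\nabla\varphi\|_p$. So $\mu$ vanishes on sets of zero capacity. By Lemma 3 it is concentrated on $\{v=\Lambda\}$, which equals $\{u=L\}$ up to such a set.

Finally, a bounded solution equals one of its truncations, so it lies in $W_0^{1,p}\cap L^\infty$. ∎

## 4. The measure in (c) need not vanish

Take $N=p=2$, $\Omega=\{e^{-1}<|x|<e\}$ and $1+g(t)=1/(1-t)$. Then
$$\Lambda=1,\qquad H(t)=t-\frac{t^2}2,\qquad L=\frac12,\qquad\beta(t)=\frac1{1-2t}.$$
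With $s=\log|x|$ and $y=(|s|+s^2)/2$, put
$$u=\frac{1-y^2}2,\qquad v=\Psi(u)=1-y,\qquad\lambda f=\frac y{|x|^2}.$$
The function $u$ belongs to $C^2(\overline\Omega)$ and vanishes on $\partial\Omega$. Off the unit circle we have $0\le u<L$ and
$$-\Delta u=\frac{y_s^2+y}{|x|^2}=\beta(u)|\nabla u|^2+\lambda f.$$
The right side is bounded, so $u$ is a renormalized solution of (U) with $\alpha=0$. But $y_s$ jumps by $1$ at $s=0$, and therefore
$$-\Delta v=\lambda f(1+g(v))+\mathcal H^1|_{\{|x|=1\}}.$$
Thus $\mu$ is arc length on the unit circle, which is neither zero nor singular.

## 5. Proof of Theorem B

Write $G=1+g$. We use the classical weak theory. The operator $P=(-\Delta_p)^{-1}:W^{-1,p'}\to W_0^{1,p}$ is continuous and order preserving. For $s>N/p$ we have $L^s\subset W^{-1,p'}$ and the Stampacchia–Serrin bound (see [S])
$$\|PF\|_\infty\le C\|F\|_s^{1/(p-1)}.\tag{9}$$

**Comparison.** *Let $v$ be a renormalized solution of* (V)*, and put $F=\lambda fG(v)^{p-1}$. If $0\le F_1\le F$, $F_1\in L^r$ and $PF_1\le k<\Lambda$, then $PF_1\le T_kv$.*

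Indeed, let $w=PF_1$ and $\zeta=(w-T_kv)^+$. Then $\zeta$ vanishes where $v\ge k$. By density and Fatou's lemma we may test $-\Delta_pT_kv\ge F1_{\{v<k\}}$ with $\zeta$. This gives $\int(A_w-A_{T_kv})\cdot\nabla\zeta\le0$, so $\zeta=0$.

**Barriers.** Call $w\in W_0^{1,p}$ a *barrier for $\lambda$* if
$$w\ge0,\qquad\|w\|_\infty<\Lambda,\qquad-\Delta_pw\ge\lambda fG(w)^{p-1}.$$
Let $\lambda^*$ be the supremum of the $\lambda$ that have a barrier. A small multiple of $Pf$ is a barrier for small $\lambda$, so $\lambda^*>0$.

Every $\lambda<\lambda^*$ has a barrier. The iterates $w_0=0$, $w_{n+1}=P(\lambda fG(w_n)^{p-1})$ increase and stay below it. Their right-hand sides converge in $L^r$, where we may assume $r<\infty$. So the limit $\underline v_\lambda$ is a bounded weak solution, hence a renormalized one, with $\|\underline v_\lambda\|_\infty<\Lambda$. By Comparison and induction, it lies below every renormalized solution.

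Now let $v$ be a renormalized solution for some $\lambda$, with right-hand side $F$. We show that $\lambda\le\lambda^*$.

**Case $L=\infty$.** Here $\Lambda=\infty$. Put $F_k=\lambda fG(T_kv)^{p-1}\le F$. Fix $s\in(N/p,r)$, and define $\delta\in(0,1)$ by $1/s=\delta+(1-\delta)/r$. By (9) and interpolation,
$$\|PF_k\|_\infty\le C\big(\|F\|_1^\delta\,\|F_k\|_r^{1-\delta}\big)^{1/(p-1)}\le C_1G(k)^{1-\delta},$$
with $C_1$ independent of $k$. There is a $k\ge1$ with $C_1G(k)^{1-\delta}\le k$, since otherwise $L=\int_0^\infty1/G$ would be finite. For this $k$, Comparison gives $w=PF_k\le T_kv$. Hence
$$-\Delta_pw=\lambda fG(T_kv)^{p-1}\ge\lambda fG(w)^{p-1},$$
and $w$ is a barrier for $\lambda$ itself.

**Case $L<\infty$.** Let $g$ be convex on $[a,\Lambda)$, let $b=H(a)$, and let $0<\theta<1$. Define
$$\Phi(t)=\Psi\big(\min\{H(t),\ b+\theta(H(t)-b)\}\big).$$
Then $\Phi(t)=t$ for $t\le a$. For $t>a$ we have $a\le\Phi(t)\le t$ and
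$$\Phi'(t)=\theta\,\frac{G(\Phi(t))}{G(t)}<1,\qquad(\log\Phi')'(t)=\frac{\theta g'(\Phi(t))-g'(t)}{G(t)}\le0.$$
So the right derivative $\Phi'$ is nonincreasing, and $\Phi'G\ge\theta\,G\circ\Phi$.

The function $w=\Phi(v)$ is at most $\Psi(b+\theta(L-b))<\Lambda$. It is a Lipschitz function of $H(v)$, which lies in $W_0^{1,p}$ by Theorem A, so $w\in W_0^{1,p}$. Inequality (7) with $h=(\Phi')^{p-1}$ shows that $w$ is a barrier for $\theta^{p-1}\lambda$. Letting $\theta\uparrow1$ gives $\lambda\le\lambda^*$.

**Finiteness of $\lambda^*$.** If $\Lambda=\infty$ and $g$ is bounded, then $P(\lambda fG(\infty)^{p-1})$ is a barrier for every $\lambda$. In all other cases with $g$ convex near $\Lambda$, we have $G(t)\ge c(1+t)$ on $[0,\Lambda)$ for some $c>0$. For $\lambda<\lambda^*$, test the equation with $\zeta^p(1+\underline v_\lambda)^{1-p}$, where $0\le\zeta\in C_c^\infty(\Omega)$ and $\int f\zeta^p>0$. Young's inequality gives
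$$\lambda c^{p-1}\int f\zeta^p\le\int|\nabla\zeta|^p,$$
so $\lambda^*<\infty$. ∎

## References

[AB] H. Abdel Hamid, M.-F. Bidaut-Véron, *On the connection between two quasilinear elliptic problems with source terms of order 0 or 1*, arXiv:0811.3292 (2008). All statements and numbering cited here refer to this version.

[AAP] B. Abdellaoui, A. Dall'Aglio, I. Peral, *Some remarks on elliptic problems with critical growth in the gradient*, J. Differential Equations 222 (2006), 21–62, and its corrigendum.

[B+] P. Bénilan, L. Boccardo, T. Gallouët, R. Gariepy, M. Pierre, J. L. Vázquez, *An $L^1$-theory of existence and uniqueness of solutions of nonlinear elliptic equations*, Ann. Scuola Norm. Sup. Pisa 22 (1995), 241–273.

[BCMR] H. Brezis, T. Cazenave, Y. Martel, A. Ramiandrisoa, *Blow up for $u_t-\Delta u=g(u)$ revisited*, Adv. Differential Equations 1 (1996), 73–90.

[CKLZ] I. Chlebicka, M. Kim, Y. Li, C. Zhang, *Orlicz potential theory: balayage, Riesz measures, and very weak solutions*, arXiv:2606.29912 (2026).

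[DM] G. Dal Maso, A. Malusa, *Some properties of reachable solutions of nonlinear elliptic equations with measure data*, Ann. Scuola Norm. Sup. Pisa 25 (1997), 375–396.

[DMOP] G. Dal Maso, F. Murat, L. Orsina, A. Prignet, *Renormalized solutions of elliptic equations with general measure data*, Ann. Scuola Norm. Sup. Pisa 28 (1999), 741–808.

[HKM] J. Heinonen, T. Kilpeläinen, O. Martio, *Nonlinear Potential Theory of Degenerate Elliptic Equations*, Oxford University Press, 1993.

[KKT] T. Kilpeläinen, T. Kuusi, A. Tuhola-Kujanpää, *Superharmonic functions are locally renormalized solutions*, Ann. Inst. H. Poincaré Anal. Non Linéaire 28 (2011), 775–795.

[S] J. Serrin, *Local behavior of solutions of quasi-linear equations*, Acta Math. 111 (1964), 247–302.

[T] N. S. Trudinger, *On Harnack type inequalities and their application to quasilinear elliptic equations*, Comm. Pure Appl. Math. 20 (1967), 721–747.

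[TK] A. Tuhola-Kujanpää, *A potential theory approach to the equation $-\Delta u=|\nabla u|^2$*, Ann. Acad. Sci. Fenn. Math. 35 (2010), 633–640.
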